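# Sharp Bounds on the Resonance Coupling and Width in Quantum Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The on-shell mass, width and coupling of a resonance are scheme-independent, but for an unstable state they are not the position and residue of a pole. We relate the two sets of parameters using only unitarity and a bound on the analytic $S$-matrix near the resonance, with no expansion in the coupling or the width. If a number $\epsilon$ built from three derivatives of the phase shift is below $1/4$, a simple pole must exist, and we find all positions and residues it can have. The bounds are sharp, extend to several channels, and lead to convergent real-energy formulas for the pole coupling with rigorous errors.

## I. Introduction

A resonance is measured at real energies, while quantum field theory (QFT) identifies it with a pole at a complex energy. Two sets of parameters are therefore in use. For a chain of one-loop self-energy diagrams, Melikhov [1] showed that the on-shell coupling $g_M$ and the associated width $\Gamma$ are finite and scheme-independent, and recommended them for broad resonances. For an unstable state, however, $g_M^2$ is a residue only if the imaginary part of the self-energy is dropped. The standard invariant description uses the complex pole and its residue instead [2].

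To our knowledge, the general links between the two sets are all approximate. They are expansions in the width [2], or formulas for one pole on a constant background [3], recently developed into a rule for the residue phase [4]. The relation between residue and width is used as a narrow-width approximation [5], and its violation for the $\Delta(1232)$ has been explained in a heuristic model [6]. Padé approximants converge to a pole that is assumed to exist, with errors estimated from consecutive approximants [7]. Nevanlinna–Pick interpolation has been used to control the numerical continuation of lattice amplitudes [8].

In this letter, we work with the exact amplitude, which may contain vertex corrections, crossed-channel exchanges and other resonances. We determine when the on-shell parameters imply a pole, and give the best possible bounds on its position and coupling.

The main tool is the positivity of the imaginary part of a suitably modified tangent of the phase shift. Similar positivity underlies analytic bounds in the $S$-matrix bootstrap [9].

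## II. Resonance contribution to the exact scattering amplitude

Consider a partial wave $A(s)$, with $S=1+2i\rho A$. In the elastic region $S=e^{2i\delta}$ and ${\rm Re}\,A^{-1}=\rho\cot\delta$. In Ref. [1], $\rho$ is the imaginary part of the self-energy loop, and

$$
A(s)=\frac{g_M^2}{M^2-s-g_M^2\,{\rm Re}\,B_R(s,M^2)-ig_M^2\rho(s)},\qquad {\rm Re}\,B_R(s,M^2)=O\big((s-M^2)^2\big). \tag{2.1}
$$

The parameters of Ref. [1] thus obey

$$
\delta(M^2)=\frac\pi2,\qquad M\Gamma=g_M^2\,\rho(M^2)=\frac1{\delta'(M^2)}. \tag{2.2}
$$

These relations involve only $S$. As is customary [10], we use them as definitions for the exact amplitude. The pole parameters are defined by continuing $A$ through the elastic cut:

$$
A(s)\simeq\frac{g_p^2}{s_p-s},\qquad s_p=M_p^2-iM_p\Gamma_p. \tag{2.3}
$$

Unitarity alone cannot connect (2.2) with (2.3). If $\delta(s)$ is a real polynomial, then $e^{2i\delta}$ has no pole, yet it can reproduce any finite number of derivatives of a given phase shift. We need some control of the size of $S$.

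Let $I=(M^2-\Delta,M^2+\Delta)$ lie in the elastic region, and let $\mathcal D$ be the upper half-disc with diameter $I$ on the physical sheet. We assume that $S$ is analytic in $\mathcal D$, continuous on $\mathcal D\cup I$, and

$$
|S|=1\ \text{ on } I,\qquad |S|\le C\ \text{ in }\mathcal D. \tag{2.4}
$$

This is the usual local analyticity of a massive theory. Explicit values of $C$ are derived in Sec. VII.

As in unitarity bounds on form factors [11], we remove $C$ with a conformal map and a factor without zeros. With $u=s-M^2$, set

$$
x=\frac{u}{1+u^2/\Delta^2},\qquad \varphi=\frac{\ln C}{\pi}\ln\frac{\Delta+u}{\Delta-u},\qquad \tilde S=Se^{2i\varphi},\qquad \tilde\delta=\delta+\varphi. \tag{2.5}
$$

The variable $x$ maps $\mathcal D$ onto the upper half-plane. The bounded factor $e^{2i\varphi}$ has modulus $1$ on $I$ and $1/C$ on the half-circle. The maximum principle gives

$$
|\tilde S|\le1\quad\text{for }\ {\rm Im}\,x>0. \tag{2.6}
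$$

By reflection, $\tilde S(x)=1/\tilde S(x^*)^*$ continues $\tilde S$ through $I$ to the lower half-plane, which lies on the unphysical sheet. We exclude the trivial case of constant $\tilde S$. Then (2.6) implies $d\tilde\delta/dx>0$ on $I$.

The half-disc is only one choice. We may use any domain, map $x$ and analytic $\varphi$, both real on $I$, for which (2.6) holds, normalized by $x=\varphi=0$ and $dx/ds=1$ at $s=M^2$. The two couplings enter through

$$
\gamma\equiv\frac1{\tilde\delta'(0)}=\frac{g_M^2\rho(M^2)}{1+g_M^2\rho(M^2)\,\varphi'(M^2)},\qquad
G\equiv g_p^2\,\rho(s_p)\,x'(s_p)\,e^{2i\varphi(s_p)}. \tag{2.7}
$$

Primes on $\tilde\delta$ denote $x$-derivatives. Near $x_p=x(s_p)$ we have $\tilde S\simeq2iG/(x_p-x)$.

If $|S|\le1$ in the whole upper half of the $s$-plane, we can take $x=u$ and $\varphi=0$. Then $\gamma=M\Gamma$, $|{\rm Im}\,x_p|=M_p\Gamma_p$ and $G=g_p^2\rho(s_p)$. In general these quantities carry the known correction factors given above.

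## III. Elastic unitarity and the resonance coupling

Introduce $w=\gamma/x$ and expand about the on-shell point $w=\infty$:

$$
F(w)\equiv-\tan\tilde\delta=i\,\frac{\tilde S-1}{\tilde S+1}=w-a-\frac{\epsilon}{w}+O(w^{-2}), \tag{3.1}
$$

$$
a=\frac{\gamma^2}{2}\,\tilde\delta''(0),\qquad \epsilon=\frac13+\frac{\gamma^3}{6}\,\tilde\delta'''(0)-a^2. \tag{3.2}
$$

For ${\rm Im}\,w>0$ we have $|\tilde S|>1$, so $F$ is analytic there and ${\rm Im}\,F>0$. Also, $F$ is real and analytic at large real $w$. Its Nevanlinna representation [12] is therefore

$$
F(w)=w-a+\Sigma(w),\qquad \Sigma(w)=\int\frac{d\sigma(t)}{t-w},\qquad \int d\sigma=\epsilon, \tag{3.3}
$$

where $\sigma$ is a nonnegative measure of compact support. In particular, $\epsilon\ge0$.

Since $\tilde S=(1-iF)/(1+iF)$, the poles are the solutions of $F(w)=i$. At a simple pole $w_p=X+iY$,

$$
x_p=\frac{\gamma}{w_p},\qquad G=-\frac{\gamma}{w_p^2Z},\qquad Z\equiv F'(w_p). \tag{3.4}
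$$

For $\epsilon=0$ we have $w_p=a+i$ and $Z=1$. This gives the constant-background formulas of Refs. [3, 4] in the variable $x$.

Now let $0<\epsilon<1/4$, and write

$$
\kappa=\sqrt{1-4\epsilon},\qquad Y_\pm=\tfrac12(1\pm\kappa),\qquad Y_+Y_-=\epsilon.
$$

The poles are the fixed points of $T(w)=a+i-\Sigma(w)$. On the half-plane ${\rm Im}\,w\ge1/2$, Eq. (3.3) gives ${\rm Im}\,T\ge1-2\epsilon>1/2$ and $|T'|\le4\epsilon<1$. So $T$ is a contraction of this half-plane and has exactly one fixed point there. The pole is simple, because $F'=1-T'\neq0$. In the variable $x$, this half-plane is the disc $|x+i\gamma|\le\gamma$.

This step is a version of Maassen's lemma on reciprocal Cauchy transforms [13]. A contraction argument has also been applied to the resolvent of a model Hamiltonian [14].

To locate the pole and bound its residue, put $\xi(t)=1/(t-w_p)$ and $d=a+i-w_p$. The pole equation, its imaginary part and the definition of $Z$ read

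$$
\int\xi\,d\sigma=d,\qquad \int|\xi|^2d\sigma=\frac{1-Y}{Y},\qquad \int\xi^2d\sigma=Z-1. \tag{3.5}
$$

The inequality $\big|\int(\xi-d/\epsilon)^2d\sigma\big|\le\int|\xi-d/\epsilon|^2d\sigma$ then gives our central relation,

$$
\left|Z-1-\frac{d^2}{\epsilon}\right|+\frac{|d|^2}{\epsilon}\le\frac{1-Y}{Y}. \tag{3.6}
$$

It implies $Y\le1$ and $(1-Y)^2\le|d|^2\le\epsilon(1-Y)/Y$. Hence $Y(1-Y)\le\epsilon$. Together with $Y\ge1/2$ this yields

$$
Y_+\le Y\le1,\qquad |d|\le Y_-,\qquad |Z-1|\le\frac{1-Y}{Y},\qquad \kappa\le2Y-1\le Y|Z|\le1. \tag{3.7}
$$

Equation (3.4) can be written as $G=|{\rm Im}\,x_p|\,e^{2i\beta}/(YZ)$, where $\tan\beta=X/Y$. Therefore

$$
\left|\frac{\gamma}{x_p}-a-i\right|\le\frac{1-\kappa}{2},\qquad
1\le\frac{|G|}{|{\rm Im}\,x_p|}\le\frac1\kappa,\qquad
|\arg G-2\beta|\le\arcsin\frac{1-\kappa}{1+\kappa}. \tag{3.8}
$$

The lower bound on $|G|$ is the Schwarz–Pick lemma, and corresponds to the enhancement of the residue found in the model of Ref. [6]. The upper bound limits this enhancement by real-energy data. The last inequality bounds the error of the phase rule $\arg G=2\beta$ [3, 4].

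Next we show that (3.6) is the only restriction. Take any pair $(w_p,Z)$ satisfying it with $Y\ge1/2$ and $d\ne0$, and define

$$
\psi_0=-\frac\epsilon d-w_p,\qquad \psi_1=\frac{\epsilon(Z-1)}{d^2}-1.
$$

Then (3.6) is equivalent to $|\psi_1|\le{\rm Im}\,\psi_0/Y$. This is the Schwarz–Pick condition for an analytic function $\psi$ on the upper half-plane with ${\rm Im}\,\psi\ge0$, $\psi(w_p)=\psi_0$ and $\psi'(w_p)=\psi_1$. A Möbius map or a constant provides one. The function

$$
F(w)=w-a-\frac{\epsilon}{w+\psi(w)} \tag{3.9}
$$

then satisfies $F(w_p)=i$ and $F'(w_p)=Z$.

By discretizing its Nevanlinna representation, we approximate $\psi$ locally uniformly by finite sums $c_0+\sum_jc_j/(t_j-w)$, with real $c_0,t_j$ and $c_j\ge0$ for $j\ge1$. Each sum, inserted in (3.9), gives a rational $\tilde S$ that obeys (2.6), is unitary on the real axis and has the prescribed $\gamma,a,\epsilon$. The corresponding $S=\tilde Se^{-2i\varphi}$ obeys (2.4). By Hurwitz's theorem, its pole and residue tend to the chosen ones. In the remaining case $d=0$, Eq. (3.6) forces $Z=1$, which is the limit of a large real constant $\psi$.

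The value $1/4$ cannot be raised. Consider

$$
F(w)=w-a-\frac{\epsilon}{w-a}. \tag{3.10}
$$

This gives poles at $w=a+iY_\pm$, with $Z=\kappa/Y_+$ at the upper one. It saturates the first bound in (3.8) and the upper bound on $|G|$. At $\epsilon=1/4$ the poles merge and $G$ diverges. Adding weight to $\sigma$ at a very distant $t$ changes $F$ arbitrarily little near these poles, so $G$ is also unbounded for every $\epsilon>1/4$.

The mere existence of a pole holds somewhat further. If there is no pole, $\tilde\delta$ is analytic in the lower $x$ half-plane, with ${\rm Im}\,\tilde\delta<0$. The argument leading to (3.3) then applies to

$$
\frac{1}{\tilde\delta-\pi/2}=w-a-\frac{\epsilon-1/3}{w}+O(w^{-2})
$$

and gives $\epsilon\ge1/3$. The pole-free example $\tilde\delta=\pi/2+x/\gamma$ has $\epsilon=1/3$.

*A pole must exist if $\epsilon<1/3$. If $\epsilon<1/4$, the disc $|x+i\gamma|\le\gamma$ contains exactly one pole, and it is simple. For $0<\epsilon<1/4$, the closure of the set of its possible positions and couplings is given by (3.4) and (3.6) with $Y\ge1/2$. Both thresholds are optimal.*

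## IV. Range of the phase shift and the resonance coupling

Higher derivatives of a phase shift are hard to measure. We now obtain bounds that need only $M$, $g_M$ and the range of the phase. Suppose that, for some $0<\ell<1/2$, the interval $|x|<\gamma/\ell$ lies in the image of $I$ and

$$
0<\tilde\delta<\pi\quad\text{for }\ |x|<\gamma/\ell. \tag{4.1}
$$

The function $-1/F$ has a positive imaginary part in the upper half-plane. It is real and analytic for real $|w|>\ell$, and behaves as $-1/w$ at infinity. Hence

$$
-\frac1{F(w)}=\int_{-\ell}^{\ell}\frac{d\nu(t)}{t-w}
$$

with a probability measure $\nu$. Comparison with (3.1) gives $a^2+\epsilon=\int t^2d\nu\le\ell^2$. So Sec. III applies, with $\kappa\ge\kappa_\ell\equiv\sqrt{1-4\ell^2}$.

At the pole, $-1/F=i$. The imaginary and real parts of this equation say that $d\hat\nu=Y\,d\nu/|t-w_p|^2$ is a probability measure with mean $X$. Since $\int|t-w_p|^2d\hat\nu=Y$, its second moment is

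$$
X^2+Y(1-Y)\le\ell^2. \tag{4.2}
$$

It follows that

$$
\frac{1+\kappa_\ell}{2}\le Y\le\frac{|w_p|^2}{Y}\le2Y-1+\frac{\ell^2}{Y}\le1+\ell^2,
$$

where the last step uses that $2Y+\ell^2/Y$ increases on $[1/2,1]$. Now $|{\rm Im}\,x_p|/\gamma=Y/|w_p|^2$. Combining this with (3.8), we obtain

$$
\frac1{1+\ell^2}\le\frac{|{\rm Im}\,x_p|}{\gamma}\le\frac{2}{1+\kappa_\ell},\qquad
\frac1{1+\ell^2}\le\frac{|G|}{\gamma}\le\frac{2}{\kappa_\ell(1+\kappa_\ell)}. \tag{4.3}
$$

Both lower bounds are attained by $F=w-\ell$, and both upper bounds by $F=w-\ell^2/w$.

*Under (4.1), the pole exists, and (4.3) gives the optimal bounds on its width and coupling in terms of $M$ and $g_M$.* For small $\ell$, the ratio $|G|/\gamma$ lies between $1-\ell^2$ and $1+3\ell^2+O(\ell^4)$.

A large background phase may violate (4.1). It is then enough that $-\pi/2<\tilde\delta<3\pi/2$ on an elastic interval $|x|\le\gamma/\ell$. Since $\tilde\delta$ increases, $F$ is regular at finite real $|w|\ge\ell$, and $\sigma$ is supported in $(-\ell,\ell)$. Then

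$$
F(\ell)-F(-\ell)=2\ell-\int\frac{2\ell\,d\sigma}{\ell^2-t^2}\le2\ell-\frac{2\epsilon}{\ell}.
$$

This bounds $\epsilon$ by the two phases $\tilde\delta_\pm$ at $x=\pm\gamma/\ell$:

$$
\epsilon\le\ell^2+\frac\ell2\left(\tan\tilde\delta_+-\tan\tilde\delta_-\right). \tag{4.4}
$$

## V. Higher derivatives and the resonance coupling

Further derivatives at $s=M^2$ fix the pole coupling to any accuracy. By (3.3), the first $k+3$ derivatives of $\delta$ determine the moment $\int t^kd\sigma$.

Let $0<\epsilon<1/4$. Let $P_N$ be the monic orthogonal polynomials of $\sigma$, and define

$$
h_N=\int P_N^2\,d\sigma,\qquad \Sigma_N(w)=\frac1{P_N(w)}\int\frac{P_N(w)-P_N(t)}{t-w}\,d\sigma(t). \tag{5.1}
$$

Both are fixed by $2N+3$ derivatives. We have $\Sigma_0=0$. For $N\ge1$, $\Sigma_N$ has the form (3.3) with $\sigma$ replaced by its $N$-point Gauss quadrature, a positive measure of the same mass $\epsilon$ [12]. By Sec. III, the algebraic equation

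$$
w-a+\Sigma_N(w)=i \tag{5.2}
$$

has exactly one root $w_N$ with ${\rm Im}\,w_N\ge Y_+$. Set

$$
Z_N=1+\Sigma_N'(w_N),\qquad \eta_N=\frac{h_N}{|P_N(w_N)|^2}.
$$

Orthogonality gives

$$
\Sigma(w)-\Sigma_N(w)=\frac1{P_N(w)^2}\int\frac{P_N(t)^2\,d\sigma(t)}{t-w}. \tag{5.3}
$$

At $w_N$, this difference has modulus at most $\eta_N/Y_+$. The zeros of $P_N$ are real, so $|P_N'/P_N|\le N/Y_+$ there. The derivative of (5.3) thus has modulus at most $(2N+1)\eta_N/Y_+^2$.

On the segment joining $w_N$ to $w_p$, we have $|\Sigma'|\le Y_-/Y_+$ and $|\Sigma''|\le2Y_-/Y_+^2$. Subtracting (5.2) from the exact pole equation, and $Z_N$ from $Z$, gives

$$
|w_p-w_N|\le\frac{\eta_N+Y_-|w_p-w_N|}{Y_+},\qquad
|Z-Z_N|\le\frac{(2N+1)\eta_N+2Y_-|w_p-w_N|}{Y_+^2}.
$$

Since $Y_+-Y_-=\kappa$, we find

$$
|w_p-w_N|\le\frac{\eta_N}{\kappa},\qquad |Z-Z_N|\le\left(2N+\frac1\kappa\right)\frac{\eta_N}{Y_+^2}. \tag{5.4}
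$$

It remains to show that $\eta_N\to0$. If some $h_N$ vanishes, the sequence stops at the exact answer. Otherwise, let $\sigma$ be supported in $[-t_0,t_0]$, and put $p_k=P_k/\sqrt{h_k}$ and $K_N=\sum_{k<N}|p_k(w)|^2$. The Christoffel–Darboux identity [12] reads

$$
K_N\,{\rm Im}\,w=\sqrt{h_N/h_{N-1}}\ {\rm Im}\left(p_N\,p_{N-1}^*\right).
$$

Because $P_N$ has the least norm among monic polynomials of degree $N$, we have $h_N\le\int t^2P_{N-1}^2d\sigma\le t_0^2h_{N-1}$. For ${\rm Im}\,w\ge1/2$, the identity and $|p_{N-1}|^2\le K_N$ then give $|p_N|^2\ge K_N/(4t_0^2)$. Using $K_1=1/\epsilon$ and $K_{N+1}=K_N+|p_N|^2$, we arrive at

$$
\eta_N\le4t_0^2\,\epsilon\left(\frac{4t_0^2}{1+4t_0^2}\right)^{N-1},\qquad N\ge1. \tag{5.5}
$$

*Inserting $(w_N,Z_N)$ in (3.4) gives scheme-independent formulas that converge geometrically to the exact pole and coupling. At each order, the error bound (5.4) is computed from finitely many on-shell derivatives.*

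## VI. Several open channels and the partial widths

Let $n$ two-body channels be open on $I$. Then $S=1+2i\rho^{1/2}A\rho^{1/2}$ is a symmetric matrix, unitary on $I$, and we assume $\|S\|\le C$ in $\mathcal D$.

The matrix $\tilde S=Se^{2i\varphi}$ is a contraction for ${\rm Im}\,x>0$ and continues as $\tilde S(x)=[\tilde S(x^*)^\dagger]^{-1}$. All the results above apply to $\det\tilde S$, with $\delta$ the sum of the eigenphases and $\tilde\delta=\delta+n\varphi$. This defines $M$, $\gamma$ and $\epsilon$, and we take $\epsilon<1/4$. Near the pole we write $A_{jk}\simeq g_{p,j}\,g_{p,k}/(s_p-s)$ and define $G_j$ as in (2.7), with $g_{p,j}^2\rho_j$ in place of $g_p^2\rho$.

The determinant has a simple zero at $x_p^*$. Let $v$ be the unit null vector of $\tilde S(x_p^*)$, and extract the Blaschke–Potapov factor:

$$
\tilde S=UE,\qquad E=1+(b-1)\,vv^\dagger,\qquad b=\frac{x-x_p^*}{x-x_p}. \tag{6.1}
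$$

The matrix $U$ is analytic in the upper half-plane, with $\|U\|\le1/|b|$. Since $|b|\to1$ at the boundary, the maximum principle gives $\|U\|\le1$.

Moreover, $U$ is unitary on $I$ and invertible at $x_p^*$. By reflection, all singular values of $U(x_p)$ are at least $1$. Their product is $|\det U(x_p)|=1/(Y|Z|)\le1/\kappa$, so each is at most $1/\kappa$. Near the pole,

$$
\tilde S\simeq\frac{2i\,|{\rm Im}\,x_p|}{x_p-x}\,U(x_p)\,vv^\dagger.
$$

Symmetry requires $U(x_p)v=c\,v^*$, where $1\le|c|\le1/\kappa$. Hence $|G_j|=|c|\,|{\rm Im}\,x_p|\,|v_j|^2$.

Next consider the time-delay matrix [15], normalized as $Q=\tilde S^\dagger\tilde S'/(2i)$ at $x=0$. Its trace is $1/\gamma$. The corresponding matrix $Q_U$ is nonnegative, because $U(iy)^\dagger U(iy)=1-4yQ_U+O(y^2)\le1$ for small $y>0$. From (6.1),

$$
\gamma Q=Y\,vv^\dagger+\gamma E^\dagger Q_UE.
$$

The last term is nonnegative and has trace $1-Y$. The numbers $f_j=\gamma Q_{jj}$ are therefore nonnegative, sum to one, and satisfy $\sum_j\big|f_j-|v_j|^2\big|\le2(1-Y)$. Thus

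$$
1\le\frac{\sum_j|G_j|}{|{\rm Im}\,x_p|}\le\frac1\kappa,\qquad
\sum_j\left|f_j-\frac{|G_j|}{\sum_k|G_k|}\right|\le1-\kappa. \tag{6.2}
$$

The first upper bound is attained by placing (3.10) in one channel of a diagonal $\tilde S$. The second is attained by placing its two one-pole factors in different channels.

Partial widths defined by residues are known not to add up to the total width [2, 16]. *Equation (6.2) bounds the mismatch sharply. It also gives exactly additive real-energy branching fractions $f_j$, with a sharp bound on their distance from those of the pole.*

## VII. Divergent self-energies and the bound on the $S$-matrix

We now derive values of $C$. Let $\rho_-=\inf_I\rho>0$ and $\rho_+=\sup_{\mathcal D}|\rho|$. The interval $I$ subtends an angle of at least $\pi/2$ from any point of $\mathcal D$. So a positive harmonic function in the upper half-plane that is at least $h$ on $I$ is at least $h/2$ in $\mathcal D$.

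In the two models of Ref. [1],

$$
-\frac1A=\frac{s-M_R^2}{g_R^2}+\frac{s^j}{\pi}\int_{4m^2}^\infty\frac{\rho(s')\,ds'}{s'^j(s'-s)}. \tag{7.1}
$$

For the logarithmically divergent loop, $j=1$ and $\rho=(1-4m^2/s)^{1/2}$. Then ${\rm Im}(-1/A)$ is positive in the upper half-plane and equals $\rho$ on $I$. It is therefore at least $\rho_-/2$ in $\mathcal D$, for any coupling.

For the quadratically divergent loop, $j=2$ and $\rho=s(1-4m^2/s)^{3/2}$. Here

$$
{\rm Im}\left(-\frac1A\right)={\rm Im}\,s\left[\frac1{g_R^2}+\frac1\pi\int_{4m^2}^\infty\rho(s')\left(\frac1{|s'-s|^2}-\frac1{s'^2}\right)ds'\right].
$$

For $s\in\mathcal D$ and $s'>M^2+\Delta$, the integrand is nonnegative. The same lower bound thus holds provided $g_R^2\int_{4m^2}^{M^2+\Delta}\rho\,ds'/s'^2\le\pi$, a condition that places $I$ below the Landau scale. In both cases $|A|\le2/\rho_-$, and we may take

$$
C=1+4\rho_+/\rho_-. \tag{7.2}
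$$

For an exact amplitude, write $A=A_r+A_l$. Here $A_r$ is the once-subtracted dispersion integral over the right-hand cut, with any real subtraction constant. For the phase-space factors above, unitarity, $0\le{\rm Im}\,A\le1/\rho$, makes it converge and gives ${\rm Im}\,A_r\ge0$ in the upper half-plane.

Suppose the remainder, which contains the left-hand cut, obeys $|A_l|\le\Lambda$ on $\mathcal D\cup I$. On $I$ we then have $|A_r|\le K\equiv1/\rho_-+\Lambda$, which means ${\rm Im}[-1/(A_r+iK)]\ge1/(2K)$. In $\mathcal D$ this positive harmonic function is at least $1/(4K)$, which means $|A_r-iK|\le2K$. Hence $|A|\le3K+\Lambda$, and we may take

$$
C=1+2\rho_+\left(3/\rho_-+4\Lambda\right). \tag{7.3}
$$

No information on inelastic channels, heavier resonances or ultraviolet behavior enters beyond $\Lambda$. Since (2.5) contains only $\ln C$, a rough upper bound on $\Lambda$ suffices.

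Two limits of the logarithmically divergent model show that $\epsilon<1/4$ includes broad resonances. First let $m\to0$, so that $\rho=1$. With $\tau=\ln(s/M^2)$, $q=M/\Gamma$ and $p=q+1/\pi$,

$$
-1/A=p\,(e^\tau-1)-\tau/\pi+i.
$$

In the first quadrant of the $s$-plane, ${\rm Im}(-1/A)\ge1/2$, so $|A-i|\le1$ and $|S|\le3$. We can then use $x=M^2\tanh\tau$ and $\varphi=\tau\ln3/\pi$. With $\tilde q=q+\ln3/\pi$, Eq. (3.2) gives

$$
\epsilon=\frac13-\frac{q^3}{3\tilde q^3}+\frac{1}{6\tilde q^2}\left(2+\frac p{\tilde q}-\frac{3p^2}{2\tilde q^2}\right). \tag{7.4}
$$

For $q\ge3/2$ we have $q/\tilde q>0.81$, $\tilde q^2>3.42$ and $0.98<p/\tilde q<1$. So $\epsilon<0.24$ for every width $\Gamma\le2M/3$.

In the nonrelativistic limit, put $s=4m^2+4k^2$ and $M^2=4m^2+4k_0^2$. The same model becomes

$$
S=\frac{k_0^2-k^2+4irk_0k}{k_0^2-k^2-4irk_0k},\qquad r=\frac{\Gamma}{8(M-2m)}. \tag{7.5}
$$

Here $|S|\le1$ for ${\rm Im}\,k>0$, so we take $x=8k_0(k-k_0)$ and $\varphi=0$. We find $F=w+r-r^2/(w+r)$. This is the extremal function (3.10), with $a=-r$ and $\epsilon=r^2$. The residue at $k=k_0(\kappa-2ir)$ gives $|g_p^2|=g_M^2/\kappa$.

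*The upper bound on the coupling is thus attained in a limit of one of the models of Ref. [1]. As $\Gamma\to4(M-2m)$, the pole coupling diverges while $g_M$ stays finite.*

## VIII. Conclusions

We have related the on-shell and pole parameters of a resonance for any amplitude obeying (2.4). All quantities are built from the $S$-matrix, so they do not depend on the renormalization scheme, the gauge or the choice of fields.

(i) The number $\epsilon$ of Eq. (3.2) tells whether the on-shell parameters imply a pole. A pole must exist for $\epsilon<1/3$, and its coupling is bounded for $\epsilon<1/4$. Neither threshold can be raised. Equation (3.6) gives all allowed positions and complex couplings.

(ii) For $\epsilon<1/4$, the formula $M\Gamma=g_M^2\rho(M^2)$ has a sharp counterpart at the pole. Inserting (2.5) and (2.7) in (3.8) gives

$$
\lambda\le\frac{|g_p^2\,\rho(s_p)|}{M_p\Gamma_p}\le\frac{\lambda}{\sqrt{1-4\epsilon}},\qquad
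\lambda=C^{-2\vartheta/\pi}\cos\vartheta,\qquad
\vartheta=\arctan\frac{2\Delta M_p\Gamma_p}{\Delta^2-|s_p-M^2|^2}. \tag{8.1}
$$

For several channels the numerator becomes $\sum_j|g_{p,j}^2\,\rho_j(s_p)|$.

(iii) If only $M$, $g_M$ and the range (4.1) of the phase are known, the optimal bounds are (4.3). Further derivatives give the pole and its coupling to any accuracy, with the errors (5.4).

The bounds are sharp within the assumption (2.4); crossing symmetry may tighten them in a particular theory. They require a value of $C$ or $\Lambda$ as input, and they do not cover massless particles or open multiparticle channels.
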